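# Rate of convergence in the central limit theorem under mean regularity, with an application to Kolmogorov's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case exponent of convergence in the central limit theorem in $C([0,1]^k)$, for the Prokhorov and Kantorovich distances, under moment bounds on the increments and on the supremum of the process. Apart from boundary cases, our upper and lower bounds differ by at most one factor $\log n$. Under Kolmogorov's condition $\|X_t-X_s\|_p\le |t-s|^H$, with $p>\max(2,k/H)$, the Prokhorov exponent is $\min\{H/k,(p-2)/(2p+2)\}$, and the order is exact when the second number is the smaller one. The proof combines an adaptive multiscale truncation with a Gaussian coupling built from Hermite expansions. In $L^r$-spaces we obtain the exact order off one critical line.

*AMS subject classifications:* 60F17, 60B12, 60F05, 60G17.

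*Key words:* central limit theorem, Prokhorov distance, Kantorovich distance, metric entropy, Gaussian coupling.

## 1. Introduction

This paper is about the speed at which a normalized sum of independent copies of a process approaches its Gaussian limit in path space, when the process is known only through moment bounds.

We begin by fixing the terms. Let $(T,d)$ be a compact metric space and let $X$ be a centered random element of $C(T)$, with independent copies $X^1,X^2,\dots$. Set
$$S_n=n^{-1/2}(X^1+\dots+X^n),$$
and let $G$ be the centered Gaussian process with the covariance of $X$. For random elements $\xi,\xi'$ of a separable Banach space $E$, the Prokhorov distance (in Strassen's coupling form) and the Wasserstein distances between their laws are
$$\Pi(\xi,\xi')=\inf\{\varepsilon:\ \mathbb P(|\xi-\xi'|_E>\varepsilon)\le\varepsilon\},\qquad W_s(\xi,\xi')=\inf\big\||\xi-\xi'|_E\big\|_s .$$
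Both infima run over all couplings. The Kantorovich distance $W_1$ is the largest error made on the expectation of a $1$-Lipschitz functional.

Sufficient conditions for $\Pi(S_n,G)\to0$ date from the 1970s [9, 14, 15]. Two are standard. The Jain–Marcus condition asks for Lipschitz paths with a square-integrable constant, together with an entropy bound on $T$. Kolmogorov's condition asks only for moment bounds on increments. The rate of convergence in $C(T)$ has been studied since Giné [12]; see [20] and [5] for accounts of this literature. The rate $n^{-1/2}$ holds on suitable smooth regions [13]. To our knowledge, the optimal exponent for $\Pi$ or $W_1$ has not been determined under either of the two conditions.

The usual method restricts the process to $m$ points and applies a finite-dimensional estimate, such as those of Yurinskii [24] or Zaitsev [25]; see Dudley and Philipp [10]. Suppose that $T$ is covered by $O(\varepsilon^{-\nu})$ balls of radius $\varepsilon$, and that $X$ is bounded with a bounded Lipschitz constant. The theorem of Berthet and Mason [6] then gives $n^{-1/(2+5\nu)}$, up to logarithms. The Euclidean transport bounds of Zhai [26] and of Eldan, Mikulincer and Zhai [11] cost $m/\sqrt n$ on such a grid, which leads to $n^{-1/(2+2\nu)}$ for $W_1$. Dyadic constructions such as Koltchinskii's [17] can be faster, but they need a good Haar approximation on the sample space, which regularity in $t$ does not provide.

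We show that the true exponent in this example is $\min(1/\nu,1/2)$. More generally, suppose that $t\mapsto X_t$ is Lipschitz into $L^\rho(\mathbb P)$ and that $\sup_t|X_t|\in L^p(\mathbb P)$, where $2\le\rho\le p\le\infty$ and $p>2$. Put
$$\kappa=\min\Big\{\frac1\nu,\ \frac{1/2-1/p}{1+\nu(1/\rho-1/p)}\Big\},\qquad \beta=\frac{p-2}{2(p+1)},\tag{1.1}$$
with $\beta=1/2$ if $p=\infty$. Under a mild condition at very small scales, the worst-case exponent is $\kappa$ for $W_1$ and $\min(\kappa,\beta)$ for $\Pi$. The number $\beta$ is familiar from the classical invariance principle [7, 22].

The lower bounds hold for processes with Lipschitz paths. Thus pathwise regularity gives no better exponent than mean regularity of the same order. For $\Pi$, the two bounds agree up to constants when $\kappa>\beta$. In the other uniform-norm cases a logarithmic gap remains, and we do not close it.

The proof resolves each summand down to a random scale, chosen so that its multiscale coefficients form a bounded Euclidean vector. The sum of these vectors is coupled with a Gaussian vector so that the error in each of finitely many prescribed directions does not depend on the dimension. The unresolved parts have small variance and need no coupling.

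Section 2 contains the upper bound (Theorem 1), and Section 3 applies it to classical families of processes. Section 4 contains the lower bounds (Theorem 2). Section 5 gives the exact order in $L^r$-spaces and shows that a single process attains the exponents for all large $n$.

**Notation.**

- $\|\cdot\|_q$ is the norm of $L^q(\mathbb P)$, $|\cdot|$ is the Euclidean norm, and $|\cdot|_\infty$ is the supremum norm of a function or vector.
- $\omega(f,\delta)=\sup\{|f(t)-f(s)|:d(s,t)\le\delta\}$.
- $C$ and $c$ are positive constants that may change from line to line. They depend only on the fixed parameters $A,\nu,\rho,p,\eta,k,H$.
- $a_n\approx b_n$ means $cb_n\le a_n\le Cb_n$ for all large $n$.
- Two couplings with a common marginal are *glued* when they are realized on one space with that marginal shared [1, Section 5.3].

## 2. Mean regularity and Gaussian approximation: an upper bound

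The goal of this section is Theorem 1. We first establish the finite-dimensional coupling on which it rests.

The first lemma is a form of the known comparison between transport distances and negative Sobolev norms (see, e.g., [21]).

**Lemma 1.** *Let $\gamma$ be a nondegenerate Gaussian measure on $\mathbb R^m$ and let $f_0,f_1\ge2/3$ be probability densities with respect to $\gamma$. Suppose that $\Phi\in L^2(\gamma;\mathbb R^m)$ satisfies*
$$\int\varphi\,(f_1-f_0)\,d\gamma=\int\langle\nabla\varphi,\Phi\rangle\,d\gamma,\qquad\varphi\in C_c^\infty(\mathbb R^m).\tag{2.1}$$
*Then there are $\xi_0\sim f_0\gamma$ and $\xi_1\sim f_1\gamma$ such that, for all $u\in\mathbb R^m$ and $q\ge1$,*
$$\|\langle u,\xi_1-\xi_0\rangle\|_q\le\tfrac32\|\langle u,\Phi\rangle\|_{L^q(\gamma)}.$$

**Proof.** Put $f_t=(1-t)f_0+tf_1$. The weakly continuous curve $f_t\gamma$ solves the continuity equation with velocity $\Phi/f_t$, and $\int_0^1\!\int|\Phi/f_t|^2f_t\,d\gamma\,dt<\infty$. Under these conditions the superposition principle [1, Theorem 8.2.1] provides a random absolutely continuous path $(\xi_t)$ with $\xi_t\sim f_t\gamma$ and $\dot\xi_t=(\Phi/f_t)(\xi_t)$ for almost every $t$. By Jensen's inequality,
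$$\mathbb E|\langle u,\xi_1-\xi_0\rangle|^q\le\int_0^1\!\!\int|\langle u,\Phi\rangle|^qf_t^{1-q}\,d\gamma\,dt.\qquad\square$$

In the next two statements, $Y$ is a centered random vector of $\mathbb R^m$ with $|Y|\le1$ and covariance $\Sigma$, and $\Gamma\sim\mathcal N(0,\Sigma)$. We fix $q\ge2$ and a finite set $\mathcal U$ of unit vectors.

**Lemma 2 (One replacement).** *Let $i\ge0$ and $K=i\Sigma+4qI$. Let $Z\sim\mathcal N(0,K)$ be independent of $Y$ and $\Gamma$. There is a coupling $(\xi,\xi')$ of $Z+Y$ and $Z+\Gamma$ such that*
$$\|\langle u,\xi-\xi'\rangle\|_q\le\frac{3q}{i+4q},\qquad u\in\mathcal U.$$

**Proof.** Set $s=1/(i+4q)$ and $\gamma=\mathcal N(0,K)$. Since $\Sigma\le I$,
$$\Sigma\le sK,\qquad\langle Y,K^{-1}Y\rangle\le\frac1{4q}.\tag{2.2}$$

*Step 1 (Reduction to a weighted estimate).* For $V\in\{Y,\Gamma\}$, the density of $Z+V$ with respect to $\gamma$ is
$$f_V(x)=\mathbb E\exp\big(\langle V,K^{-1}x\rangle-\tfrac12\langle V,K^{-1}V\rangle\big).$$
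As $V$ is centered with covariance $\Sigma$, Jensen's inequality and (2.2) give $f_V\ge e^{-1/(8q)}\ge2/3$.

Let $P_j$ be the projection of $L^2(\gamma)$ onto the $j$th Wiener chaos, and set
$$[g]^2=\sum_{j\ge0}q^j\|P_jg\|_{L^2(\gamma)}^2 .$$
Nelson's hypercontractivity theorem [16, Chapter 5] gives $\|g\|_{L^q(\gamma)}\le[g]$. Call a field $\Phi$ *admissible* if its coordinates have finite norm $[\cdot]$ and (2.1) holds with $f_1=f_Y$ and $f_0=f_\Gamma$. We shall prove that, for every probability vector $(w_u)_{u\in\mathcal U}$, some admissible $\Phi$ satisfies
$$\sum_uw_u[\langle u,\Phi\rangle]^2\le q^2s^2.\tag{2.3}$$

This suffices. Consider the set of $z\in\mathbb R^{\mathcal U}$ for which some admissible $\Phi$ has $[\langle u,\Phi\rangle]^2\le z_u$ for all $u$. It is convex and nonempty. If it were disjoint from $\{z:\max_uz_u<2q^2s^2\}$, a separating hyperplane would give a probability vector violating (2.3). Hence one admissible field satisfies $[\langle u,\Phi\rangle]\le2qs$ for all $u$, and Lemma 1 applies.

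*Step 2 (Hermite coefficients).* Fix $w$ and let $M=\sum_uw_uuu^{\top}$, so that $\operatorname{tr}M=1$. Take an orthonormal eigenbasis $(o_\alpha)$ of $K^{1/2}MK^{1/2}$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_m\ge0$. Put $v_\alpha=K^{1/2}o_\alpha$ and $l_\alpha=K^{-1/2}o_\alpha$.

Under $\gamma$, the coordinates $\langle l_\alpha,x\rangle$ of $x$ in the basis $(v_\alpha)$ are independent standard normal variables. Let $(h_{\mathbf a})_{\mathbf a\in\mathbb N^m}$ be the orthonormal Hermite polynomials in these coordinates. Let $y$ and $g$ be the coordinate vectors of $Y$ and $\Gamma$. By (2.2), $|y|^2\le1/(4q)$ and $\operatorname{Cov}(y)\le sI$. The Hermite coefficients of $f_Y-f_\Gamma$ are
$$c_{\mathbf a}=\frac{\mathbb Ey^{\mathbf a}-\mathbb Eg^{\mathbf a}}{\sqrt{\mathbf a!}},$$
and they vanish when the total degree $|\mathbf a|$ is at most $2$.

For $D\subset\{1,\dots,m\}$, let $y_D$ be the restriction of $y$ to $D$. We claim that
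$$\sum_{\operatorname{supp}\mathbf a\subset D}q^{|\mathbf a|}c_{\mathbf a}^2\le q^3s\,\mathbb E|y_D|^4.\tag{2.4}$$
Let primes denote independent copies. By the multinomial formula, the left side is at most
$$2\sum_{j\ge3}\frac{q^j}{j!}\,\mathbb E\langle y_D,y'_D\rangle^j+2\sum_{j\ge3}\frac{q^j}{j!}\,\mathbb E\langle g_D,g_D'\rangle^j .$$
Since $q|\langle y_D,y_D'\rangle|\le1/4$, the first series is at most $\frac15q^3\mathbb E|\langle y_D,y_D'\rangle|^3$. Moreover,
$$\mathbb E|\langle y_D,y_D'\rangle|^3\le\mathbb E\,\frac{|y_D|^2+|y_D'|^2}{2}\langle y_D,y_D'\rangle^2\le s\,\mathbb E|y_D|^4 .$$

For the second series, let $\sigma_b$ be the eigenvalues of $\operatorname{Cov}(y_D)$ and put $z=q^2\sum_b\sigma_b^2$. Then $z\le q^2s\,\mathbb E|y_D|^2\le1/16$. The series equals
$$\prod_b(1-q^2\sigma_b^2)^{-1/2}-1-\frac z2\ \le\ (1-z)^{-1/2}-1-\frac z2\ \le\ \frac{z^2}2\ \le\ \frac18q^3s\,\mathbb E|y_D|^4,$$
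where we used $qs\le1/4$. This proves (2.4). The same computation shows that $\int f_\Gamma^2\,d\gamma=\mathbb Ee^{\langle g,g'\rangle}$ is finite, and likewise for $f_Y$. So the Hermite expansion converges in $L^2(\gamma)$.

*Step 3 (A triangular field).* As in the Knothe–Rosenblatt rearrangement, we assign each multi-index $\mathbf a\ne0$ to the last index $\alpha(\mathbf a)$ of its support. Define
$$\Phi=\sum_\alpha\Phi_\alpha v_\alpha,\qquad\Phi_\alpha=\sum_{\mathbf a:\,\alpha(\mathbf a)=\alpha}\frac{c_{\mathbf a}}{\sqrt{a_\alpha}}\,h_{\mathbf a-\mathbf 1_\alpha}.$$
By (2.4), each $[\Phi_\alpha]$ is finite. Gaussian integration by parts gives
$$\int\langle\nabla\varphi,v_\alpha\rangle h_{\mathbf a-\mathbf 1_\alpha}\,d\gamma=\sqrt{a_\alpha}\int\varphi\,h_{\mathbf a}\,d\gamma,$$
so $\Phi$ is admissible.

Let $D(\lambda)=\{\alpha:\lambda_\alpha>\lambda\}$. Then $\operatorname{supp}\mathbf a\subset D(\lambda)$ exactly when $\lambda<\lambda_{\alpha(\mathbf a)}$. Using $\langle v_\alpha,Mv_{\alpha'}\rangle=\lambda_\alpha\mathbf 1_{\alpha=\alpha'}$ and (2.4), we obtain
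$$\sum_uw_u[\langle u,\Phi\rangle]^2=\sum_\alpha\lambda_\alpha[\Phi_\alpha]^2\le\sum_{\mathbf a\neq0}\lambda_{\alpha(\mathbf a)}q^{|\mathbf a|-1}c_{\mathbf a}^2\le q^2s\,\mathbb E\int_0^\infty|y_{D(\lambda)}|^4\,d\lambda .$$
The symmetric matrix $B=\sum_\alpha\sqrt{\lambda_\alpha}\,l_\alpha l_\alpha^{\top}$ satisfies $BKB=M$. Since $|Y|\le1$,
$$\int_0^\infty|y_{D(\lambda)}|^4d\lambda=\sum_{\alpha,\alpha'}\min(\lambda_\alpha,\lambda_{\alpha'})\,y_\alpha^2y_{\alpha'}^2\le\Big(\sum_\alpha\sqrt{\lambda_\alpha}\,y_\alpha^2\Big)^2=\langle Y,BY\rangle^2\le|BY|^2 .$$
Finally, $\mathbb E|BY|^2=\operatorname{tr}(B\Sigma B)\le s\operatorname{tr}(BKB)=s$. This gives (2.3). $\square$

We now replace the summands one at a time, and let the Gaussian terms already in place do the smoothing. This scheme is due to Zhai [26].

**Proposition 1.** *Let $Y_i,\Gamma_i$ be independent copies of $Y,\Gamma$, and put $A_l=\Gamma_1+\dots+\Gamma_l+Y_{l+1}+\dots+Y_N$. If $0\le l<N\le2(l+1)$, there is a coupling of $A_l$ and $A_N$ such that*
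$$\|\langle u,A_l-A_N\rangle\|_q\le10q,\qquad u\in\mathcal U.$$

**Proof.** Let $Z_0\sim\mathcal N(0,4qI)$ be independent of the other vectors, so that $\|\langle u,Z_0\rangle\|_q\le2q$. Apply Lemma 2 with $Z=Z_0+\Gamma_1+\dots+\Gamma_i$, and add the same independent sum $Y_{i+2}+\dots+Y_N$ to both sides. This couples $Z_0+A_i$ with $Z_0+A_{i+1}$. Glue these couplings along the chain $A_l,\ Z_0+A_l,\dots,\ Z_0+A_N,\ A_N$. The total error is at most
$$4q+3q\sum_{i=l}^{N-1}\frac1{i+4q}\le4q+3q\,\frac{N}{l+1}\le10q.\qquad\square$$

We return to processes. Assume that $(T,d)$ has diameter at most $1$ and that, for some $A\ge1$ and $\nu>0$, it has an $\varepsilon$-net of at most $A\varepsilon^{-\nu}$ points for every $\varepsilon\in(0,1]$. Let $2\le\rho\le p\le\infty$ with $p>2$. Our mean regularity assumption is
$$(M)\qquad\mathbb EX_t=0,\qquad\|X_t\|_p\le1,\qquad\|X_t-X_s\|_\rho\le d(s,t).$$
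Under $(M)$, Dudley's entropy theorem [18, Chapter 11] shows that $G$ has continuous paths and that $\mathbb E\,\omega(G,\delta)\le C\sqrt\delta$.

For the uniform norm, we also require that $X$ have continuous paths and that, for some $\eta\in(0,1]$,
$$(U)\qquad\big\||X|_\infty\big\|_p\le1,\qquad\mathbb E\,\omega(X,\delta)\le A\delta^\eta\quad(0<\delta\le1).$$
Let $\ell\in\{0,1,2\}$ be the number of equalities that hold among $1/\nu+1/\rho=1/2$ and $\kappa=1/2$. Thus $\ell=0$ outside boundary cases.

**Theorem 1.** *Under $(M)$ and $(U)$, for every $n\ge2$, the distances in $C(T)$ satisfy*
$$W_1(S_n,G)\le Cn^{-\kappa}(\log n)^{1+\ell},\qquad\Pi(S_n,G)\le C\big(n^{-\kappa}(\log n)^{1+\ell}+n^{-\beta}\big).$$

The proof needs two more ingredients. Choose $2^{-j}$-nets $T_j$ with at most $A2^{j\nu}$ points, $T_0$ being a single point. For $N\ge1$, set
$$x_j=2^{-j},\qquad y_j=\frac{2^{j\nu}}N,\qquad e_j=\min\big\{x_j,\ x_jy_j^{1/2-1/\rho},\ y_j^{1/2-1/p}\big\},\qquad\varepsilon_N=\sum_{j\ge0}e_j .$$

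To estimate $\varepsilon_N$, put $\theta=1/(1+\nu(1/\rho-1/p))$ and split the sum into three ranges.

- For $y_j\le N^{-\theta}$, the third expression gives a geometric sum bounded by $CN^{-\theta(1/2-1/p)}$.
- For $y_j>1$, the first expression gives at most $2N^{-1/\nu}$.
- In between, the second expression equals $N^{-1/\nu}y_j^{1/2-1/\rho-1/\nu}$. Its values at the two ends of the range are $N^{-\theta(1/2-1/p)}$ and $N^{-1/\nu}$.

Since also $e_0=N^{1/p-1/2}$, we obtain
$$N^{1/p-1/2}\le\varepsilon_N\le CN^{-\kappa},\tag{2.5}$$
with an extra factor $\log(2N)$ on the right if $1/\nu+1/\rho=1/2$.

The next lemma uses the adaptive truncation of chains introduced by Bass [3] and Ossiander [19]. Here the stopping rule looks at the Euclidean norm of a whole level.

**Lemma 3 (Adaptive resolution).** *Assume $(M)$, and fix $J\ge0$ and $N\ge1$. There are a number $R\le2\sqrt{AN}\,\varepsilon_N$, a finite-dimensional random vector $Y$ depending only on $X$, and deterministic vectors $u_t$ such that*
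$$X_t=\langle u_t,Y\rangle+U_t,\qquad t\in T_J,$$
*where $|Y|^2\le R$, $|u_t|^2=R$, and*
$$\|U_t\|_2\le4\varepsilon_N,\qquad\|U_t\|_\rho\le8,\qquad|U_t|\le2|X|_\infty .$$

**Proof.** For $j\ge1$, give each $v\in T_j$ a parent $v^-\in T_{j-1}$ with $d(v,v^-)\le2^{1-j}$. For $t\in T_J$, let $t_j\in T_j$ be its ancestor at level $j$, so that $d(t,t_j)\le2^{1-j}$. Put $\xi_0=(X_{t_0})$ and $\xi_j=(X_v-X_{v^-})_{v\in T_j}$. Since $\rho\ge2$, Minkowski's inequality gives
$$\big\||\xi_j|\big\|_\rho\le2x_j\sqrt{ANy_j},\qquad\big\||\xi_j|\big\|_p\le2\sqrt{ANy_j}.\tag{2.6}$$

Let $R_j=2\sqrt{AN}\,e_j$ and $R=\sum_{j\le J}R_j$. Let $\tau$ be the first $j\le J$ with $|\xi_j|>R_j$, and let $\tau=J+1$ if there is none. Define
$$Y=\big(R_j^{-1/2}\xi_j\mathbf 1_{\{j<\tau\}}\big)_{0\le j\le J}.$$
Let $u_t$ have entry $R_j^{1/2}$ at position $(j,t_j)$ for each $j$, and $0$ elsewhere. Then $|Y|^2\le R=|u_t|^2$.

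The sum $\langle u_t,Y\rangle$ telescopes. So $U_t=X_t$ if $\tau=0$, and $U_t=X_t-X_{t_{\tau-1}}$ otherwise. In particular, $U_t=0$ if $\tau=J+1$, and $|U_t|\le2|X|_\infty$. For $j\le J$,
$$\|U_t\mathbf 1_{\{\tau=j\}}\|_\rho\le4x_j,\qquad\|U_t\mathbf 1_{\{\tau=j\}}\|_p\le2.\tag{2.7}$$
Summing the first bound gives $\|U_t\|_\rho\le8$.

It remains to check that $\|U_t\mathbf 1_{\{\tau=j\}}\|_2\le4e_j$. If $e_j=x_j$, this follows from (2.7). If $e_j$ equals the second or third expression in its definition, Markov's inequality with the corresponding bound in (2.6) gives $\mathbb P(\tau=j)\le y_j$. (The probability is $0$ if the exponent used is infinite.) Hölder's inequality and (2.7) then give the bound $4x_jy_j^{1/2-1/\rho}$ or $2y_j^{1/2-1/p}$, respectively. $\square$

**Proposition 2.** *Assume $(M)$. Let $J\ge0$, $n\ge2$ and $r_n=n^{-\kappa}(\log n)^\ell$. The constants below depend on neither $J$ nor $q$.*

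*(a) If $p=\rho<\infty$, the restrictions of $S_n$ and $G$ to $T_J$ can be coupled so that $\|S_n(t)-G_t\|_\rho\le Cr_n$ for all $t\in T_J$.*

*(b) If $\||X|_\infty\|_p\le1$ and $q\ge2$, they can be coupled, together with a random variable $V\ge0$, so that*
$$\big\|(|S_n(t)-G_t|-V)_+\big\|_q\le Cqr_n\quad(t\in T_J),\qquad\|V\|_p\le Cn^{1/p-1/2}.$$
*If $p=\infty$, one can take $V=0$.*

**Proof.** All processes are restricted to $T_J$. In case (a), we take $q=\rho$. Let $G^i$ be independent copies of $G$, independent of the $X^i$, and put
$$H_l=G^1+\dots+G^l+X^{l+1}+\dots+X^n .$$
We pass from $H_0$ to $H_n$ through the blocks $(l,N)=(0,1),(1,2),(2,4),\dots$, the last of which ends at $n$. Each block satisfies $N\le2(l+1)$.

*Step 1 (One block).* Apply Lemma 3 with this $N$, and let $(Y^i,U^i)$ correspond to $X^i$. Since $X$ is centered,
$$X^i_t=\langle u_t,Y^i-\mathbb EY\rangle+(U_t^i-\mathbb EU_t).$$
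Likewise, write $G_t^i=\langle u_t,\Gamma^i\rangle+\Theta_t^i$, where $(\Gamma^i,\Theta^i)$ is centered Gaussian with the covariance of $(Y,U)$.

Apply Proposition 1 to $(Y-\mathbb EY)/(2\sqrt R)$ and the directions $u_t/\sqrt R$. This couples
$$\sum_{i\le l}\Gamma^i+\sum_{l<i\le N}(Y^i-\mathbb EY)\qquad\text{with}\qquad\sum_{i\le N}\Gamma^i .$$
Glue to each side its underlying summands, and use the same independent $X^{N+1},\dots,X^n$ on both sides. Then $H_l(t)-H_N(t)$ is the sum of the following terms:

- a coupling error, of $L^q$-norm at most $20qR$;
- two centered Gaussian variables, each of standard deviation at most $4\sqrt N\varepsilon_N$;
- the remainder $Q_t=\sum_{l<i\le N}(U_t^i-\mathbb EU_t)$.

The terms other than $Q_t$ contribute at most $Cq\sqrt N\varepsilon_N$ in $L^q$.

*Step 2 (The remainder).* In case (a), Rosenthal's inequality and (2.5) give
$$\|Q_t\|_\rho\le C(\sqrt N\varepsilon_N+N^{1/\rho})\le C\sqrt N\varepsilon_N .$$

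In case (b), let $F=|X|_\infty$ and $b=N^{1/p}$, and split $U_t$ according to whether $F\le b$ or $F>b$. By Bernstein's inequality and (2.5), the centered sum of the first parts has $L^q$-norm at most
$$C(\sqrt{qN}\,\varepsilon_N+qb)\le Cq\sqrt N\varepsilon_N .$$
The centered sum of the second parts is bounded, for all $t$ at once, by
$$V_N=2\sum_{l<i\le N}\big(F^i\mathbf 1_{\{F^i>b\}}+\mathbb EF\mathbf 1_{\{F>b\}}\big).$$
If $p=\infty$, then $V_N=0$. Otherwise, $N\,\mathbb EF^a\mathbf 1_{\{F>b\}}\le b^a$ for $a=1,2,p$, and Rosenthal's inequality gives $\|V_N\|_p\le CN^{1/p}$.

*Step 3 (Summation).* Glue the blocks, divide by $\sqrt n$, and in case (b) set $V=n^{-1/2}\sum_NV_N$. By (2.5), the sum over the right endpoints $N$ satisfies $n^{-1/2}\sum_N\sqrt N\varepsilon_N\le Cr_n$. Indeed, this sum is geometric unless $\kappa=1/2$, which accounts for the second equality in the definition of $\ell$. For $p<\infty$, the sum bounding $\|V\|_p$ is geometric as well. $\square$

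**Proof of Theorem 1.** Let $J$ be the smallest integer with $2^{-J}\le n^{-2/\eta}$, and let $q=2+\log n$. Then $(\operatorname{card}T_J)^{1/q}\le C$. Take the coupling of Proposition 2(b) and glue the full paths to it. We get
$$|S_n-G|_\infty\le\Delta+V+\Omega,$$
where
$$\Delta=\max_{t\in T_J}(|S_n(t)-G_t|-V)_+,\qquad\Omega=\omega(S_n,2^{-J})+\omega(G,2^{-J}).$$
Here $\|\Delta\|_q\le Cr_n\log n$, and
$$\mathbb E\Omega\le A\sqrt n\,2^{-J\eta}+C2^{-J/2}\le C/n .$$
Since $\kappa\le1/2-1/p$, taking expectations gives the bound on $W_1$.

For the Prokhorov distance, Markov's inequality gives
$$\mathbb P(\Delta>e\|\Delta\|_q)\le\frac1n,\qquad\mathbb P(\Omega>n^{-1/2})\le Cn^{-1/2},$$
and, for $p<\infty$,
$$\mathbb P(V>n^{-\beta})\le Cn^{1-p/2+p\beta}=Cn^{-\beta}.$$
As $\beta\le1/2$, the bound on $\Pi$ follows. $\square$

**Remarks.** *On the modulus condition.* The second half of $(U)$ is used only to discard scales below $n^{-2/\eta}$. This is why $\eta$ affects the constants but not the exponents.

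*On the coupling.* Proposition 1 is a Gaussian approximation analogue of Banaszczyk's vector balancing theorem [2]: a Euclidean bound on the summands yields a dimension-free bound in each direction. The minimax argument in Step 1 of Lemma 2 is a standard device in that field; see [8].

## 3. Applications and examples

On the cube $[0,1]^k$ we use the metric $d(s,t)=|s-t|_\infty^H$ with $0<H\le1$, so that $\nu=k/H$. The optimality claims in this section rely on Theorem 2 below.

### 3.1. Processes satisfying Kolmogorov's condition

Let $\max(2,k/H)<p<\infty$. Let $\mathcal K$ be the class of centered continuous processes on $[0,1]^k$ such that
$$\|X_t\|_p\le1,\qquad\|X_t-X_s\|_p\le|t-s|_\infty^H .$$

**Corollary 1.** *For all large $n$,*
$$c\big(n^{-H/k}+n^{-\beta}\big)\le\sup_{X\in\mathcal K}\Pi(S_n,G)\le C\big(n^{-H/k}\log n+n^{-\beta}\big).$$
*In particular, the supremum is $\approx n^{-\beta}$ whenever $H/k>\beta$.*

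**Proof.** By the moment form of Kolmogorov's continuity theorem, a fixed multiple of $X$ satisfies $(M)$ and $(U)$ with $\rho=p$ and any $\eta<1-\nu/p$. Here $\kappa=\min(H/k,1/2-1/p)$. If $H/k<1/2-1/p$, then $\ell=0$. Otherwise $H/k\ge\kappa=1/2-1/p>\beta$, and $n^{-\beta}$ absorbs the other terms. In both cases, Theorems 1 and 2 give the claim. $\square$

If $p\le2+\sqrt6$, then $\beta\le1/p<H/k$, so the order is exact for every admissible $H$ and $k$. It is $n^{-1/8}$ for $p=3$ and $n^{-1/5}$ for $p=4$.

### 3.2. Lipschitz processes

Suppose that $X$ is centered and $|X_t-X_s|\le L\,d(s,t)$, with $\|L\|_\rho\le1$ and $\||X|_\infty\|_p\le1$. This is the setting of Jain and Marcus [15], and $(M)$ and $(U)$ hold with $\eta=1$. For uniformly bounded processes, the exponent for both distances is
$$\kappa=\min\Big\{\frac1\nu,\ \frac{\rho}{2(\rho+\nu)}\Big\}.$$
It equals $1/(\nu+2)$ for a square-integrable Lipschitz constant and $\min(1/\nu,1/2)$ for a bounded one. These exponents are optimal on cubes.

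### 3.3. Itô processes and self-similar processes

Let $Z$ be a real Itô process on $[0,1]$ with a deterministic starting point. Suppose that its drift and diffusion coefficients are bounded in $L^p(\mathbb P)$, uniformly in time, for some $2<p<\infty$. By the Burkholder–Davis–Gundy inequality, a multiple of $X=Z-\mathbb EZ$ lies in $\mathcal K$ with $H=1/2$. Hence $\Pi(S_n,G)=O(n^{-\beta})$, with no ellipticity assumption. For diffusions with coefficients of linear growth, this gives $O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.

Next, let $X$ be a continuous centered $H$-self-similar process with stationary increments and moments of all orders, where $H<1/2$. Taking $p$ large gives $\Pi(S_n,G)=O(n^{-H}\log n)$.

We make no optimality claim for these two families.

## 4. Lower bounds for processes with Hölder paths

Let $\mathcal J$ be the class of centered processes on $[0,1]^k$ such that
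$$|X_t-X_s|\le L|t-s|_\infty^H,\qquad\|L\|_\rho\le1,\qquad\big\||X|_\infty\big\|_p\le1 .$$
Its members satisfy $(M)$ and $(U)$. In the setting of Section 3.1, with $\rho=p$, they belong to $\mathcal K$. Define $\kappa$ and $\beta$ by (1.1), with $\nu=k/H$.

**Theorem 2.** *For every large $N$, each of the following statements holds for some $X\in\mathcal J$ that vanishes on the boundary of the cube.*

*(a) For $N\le n<2N$, every coupling of $S_n$ and $G$ satisfies*
$$\mathbb P\big(|S_n-G|_{L^2([0,1]^k)}\ge cn^{-\kappa}\big)\ge\tfrac12 .$$

*(b) If $p<\infty$, then $\Pi(S_n,G)\ge cn^{-\beta}$ in $C([0,1]^k)$ for $N\le n<2N$.*

*Consequently, for all large $n$, in $C([0,1]^k)$,*
$$\sup_{X\in\mathcal J}W_1(S_n,G)\ge cn^{-\kappa},\qquad\sup_{X\in\mathcal J}\Pi(S_n,G)\ge c\,n^{-\min(\kappa,\beta)}.$$

The last assertion follows from (a) and (b), because $\kappa\le\beta$ when $p=\infty$. We prove the two parts in turn.

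### 4.1. A lattice of paths

We arrange for $S_n$ to lie in a lattice from which $G$ stays away. Discreteness was used in this way by Beck [4] and Zhai [26]. The Hadamard matrix plays its usual role in discrepancy lower bounds [23].

**Proof of Theorem 2(a).** Let $m=2^{jk}\le N$, and let $z_1,\dots,z_m$ be the centers of the dyadic cubes of side $2^{-j}$. Let $(\mathsf H_{ib})$ be a Hadamard matrix of order $m$, and put
$$\varphi_i(t)=\sum_{b=1}^m\mathsf H_{ib}\big(1-2^{j+1}|t-z_b|_\infty\big)_+ .$$
These functions vanish on the boundary of the cube. They are orthogonal in $L^2$, with a common norm depending only on $k$. They are bounded by $1$ and $2^{j+1}$-Lipschitz, so
$$|\varphi_i(t)-\varphi_i(s)|\le2m^{1/\nu}|t-s|_\infty^H .$$

Let $X$ take each of the $2m$ values $\pm a\varphi_i$ with probability $1/(2N)$, and let $X=0$ otherwise. The choice
$$a=\min\Big\{\tfrac12m^{-1/\nu}(m/N)^{-1/\rho},\ (m/N)^{-1/p}\Big\}$$
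ensures that $X\in\mathcal J$. We can write
$$S_n=\frac a{\sqrt n}\sum_i\zeta_i\varphi_i,\qquad G=\frac a{\sqrt n}\sum_ig_i\varphi_i,$$
where the $\zeta_i$ are integers and the $g_i$ are centered normal variables of variance $n/N\ge1$.

The density of $g_i$ is unimodal and bounded by $1/2$, so its periodization modulo $1$ is bounded by $3/2$. Hence $\mathbb P(\operatorname{dist}(g_i,\mathbb Z)<1/12)\le1/4$. By Markov's inequality, with probability at least $1/2$, at least $m/2$ of the $g_i$ are at distance at least $1/12$ from $\mathbb Z$. On that event, whatever the coupling,
$$|S_n-G|_{L^2}\ge ca\sqrt{m/n}\ge c\min\big\{m^{-1/\nu}(m/N)^{1/2-1/\rho},\ (m/N)^{1/2-1/p}\big\}.$$
If $m$ is the largest power of $2^k$ not exceeding $N$, the right side is at least $cN^{-1/\nu}$. If $m$ is the largest one not exceeding $N^{1-\theta}$, it is at least $cN^{-\theta(1/2-1/p)}$. The better of these two choices gives $cN^{-\kappa}$. $\square$

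### 4.2. One large summand

The second bound comes from the classical rare-jump example.

**Proof of Theorem 2(b).** Let $\delta=N^{-\beta}$ and $b=(N/\delta)^{1/p}=\delta\sqrt N$. Let $z$ be the center of the cube and $\varphi(t)=(1-2|t-z|_\infty)_+$. Let $X=\pm b\varphi/2$ with probability $\delta/(2N)$ each, and $X=0$ otherwise. Then $X\in\mathcal J$.

With probability at least $\delta(1-2\delta)$, exactly one of the $n$ summands is nonzero, and then $|S_n(z)|\ge\delta/3$. The standard deviation of $G_z$ is $\delta^{3/2}/2$, so
$$\mathbb P(|G_z|\ge\delta/6)\le2e^{-1/(18\delta)}.$$
For large $N$, every coupling therefore satisfies $\mathbb P(|S_n-G|_\infty>\delta/6)>\delta/6$. $\square$

## 5. Further results

### 5.1. The exact order in $L^r$-spaces

For integral norms, the maximum over a net is not needed, and the corresponding logarithm disappears. No path continuity is required.

**Theorem 3.** *Let $2<\rho<\infty$ and $0<H\le1$, with $H/k\ne1/2-1/\rho$. Let $\mathcal M$ be the class of centered measurable processes on $[0,1]^k$ with $\|X_t\|_\rho\le1$ and $\|X_t-X_{t'}\|_\rho\le|t-t'|_\infty^H$. For $2\le r\le\rho$ and $1\le s\le\rho$, the Wasserstein distance in $L^r([0,1]^k)$ satisfies*
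$$\sup_{X\in\mathcal M}W_s(S_n,G)\approx n^{-\min(H/k,\ 1/2-1/\rho)}.$$

**Proof.** The lower bound is Theorem 2(a) with $p=\rho$.

For the upper bound, it suffices to take $r=s=\rho$. Here $\ell=0$. Choose $J$ with $2^{-J}\le1/n$, and a Borel map $\pi:T\to T_J$ with $d(t,\pi(t))\le2^{-J}$. By Fubini's theorem,
$$\big\||S_n-S_n\circ\pi|_{L^\rho}\big\|_\rho\le n^{-1/2},\qquad\big\||G-G\circ\pi|_{L^\rho}\big\|_\rho\le C/n .$$
Again by Fubini's theorem, the coupling of Proposition 2(a) satisfies
$$\big\||S_n\circ\pi-G\circ\pi|_{L^\rho}\big\|_\rho\le Cn^{-\kappa}.$$
The triangle inequality for $W_\rho$ completes the proof. $\square$

### 5.2. A single process for all sample sizes

The examples of Theorem 2 depend on $N$. The exponents cannot be improved for a fixed process either.

**Proposition 3.** *There is one process $X\in\mathcal J$ such that, for all large $n$, in $C([0,1]^k)$,*
$$W_1(S_n,G)\ge c\,n^{-\kappa}(\log n)^{-4},\qquad\Pi(S_n,G)\ge c\,n^{-\min(\kappa,\beta)}(\log n)^{-4}.$$

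**Proof.** For each large $l$, take the one or two processes supplied by Theorem 2 with $N=2^l$, all of them independent. Transplant them affinely onto pairwise disjoint subcubes of side $c_1l^{-2}$, multiply them by $c_2l^{-4}$, and extend them by zero. Since they vanish on the boundaries of their cubes, their Hölder constants have $L^\rho$-norm at most $c_2c_1^{-H}l^{2H-4}$. For small $c_2$, their sum $X$ therefore belongs to $\mathcal J$.

Restriction to a subcube increases neither distance. Multiplying both random elements by $a\in(0,1]$ multiplies $W_1$ by $a$, and multiplies $\Pi$ by a factor of at least $a$. For $2^l\le n<2^{l+1}$, restrict to the cubes of index $l$ and apply Theorem 2. $\square$

## References

[1] Ambrosio, L., Gigli, N. and Savaré, G. (2008). *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser, Basel.

[2] Banaszczyk, W. (1998). Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. *Random Structures Algorithms* **12** 351–360.

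[3] Bass, R. F. (1985). Law of the iterated logarithm for set-indexed partial sum processes with finite variance. *Z. Wahrsch. Verw. Gebiete* **70** 591–608.

[4] Beck, J. (1985). Lower bounds on the approximation of the multivariate empirical process. *Z. Wahrsch. Verw. Gebiete* **70** 289–306.

[5] Bentkus, V., Götze, F., Paulauskas, V. and Račkauskas, A. (2000). The accuracy of Gaussian approximation in Banach spaces. In *Limit Theorems of Probability Theory* 25–111. Springer, Berlin.

[6] Berthet, P. and Mason, D. M. (2006). Revisiting two strong approximation results of Dudley and Philipp. In *High Dimensional Probability. IMS Lecture Notes Monogr. Ser.* **51** 155–172.

[7] Borovkov, A. A. (1973). On the rate of convergence for the invariance principle. *Theory Probab. Appl.* **18** 207–225.

[8] Dadush, D., Garg, S., Lovett, S. and Nikolov, A. (2019). Towards a constructive version of Banaszczyk's vector balancing theorem. *Theory Comput.* **15**.

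[9] Dudley, R. M. (1974). Metric entropy and the central limit theorem in $C(S)$. *Ann. Inst. Fourier* **24** 49–60.

[10] Dudley, R. M. and Philipp, W. (1983). Invariance principles for sums of Banach space valued random elements and empirical processes. *Z. Wahrsch. Verw. Gebiete* **62** 509–552.

[11] Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: Quantitative bounds via martingale embedding. *Ann. Probab.* **48** 2494–2524.

[12] Giné, E. (1976). Bounds for the speed of convergence in the central limit theorem in $C(S)$. *Z. Wahrsch. Verw. Gebiete* **36** 317–331.

[13] Götze, F. (1986). On the rate of convergence in the central limit theorem in Banach spaces. *Ann. Probab.* **14** 922–942.

[14] Hahn, M. G. (1977). A note on the central limit theorem for square-integrable processes. *Proc. Amer. Math. Soc.* **64** 331–334.

[15] Jain, N. C. and Marcus, M. B. (1975). Central limit theorems for $C(S)$-valued random variables. *J. Funct. Anal.* **19** 216–231.

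[16] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[17] Koltchinskii, V. I. (1994). Komlós–Major–Tusnády approximation for the general empirical process and Haar expansions of classes of functions. *J. Theoret. Probab.* **7** 73–118.

[18] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[19] Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

[20] Paulauskas, V. and Račkauskas, A. (1989). *Approximation Theory in the Central Limit Theorem: Exact Results in Banach Spaces*. Kluwer, Dordrecht.

[21] Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* **24** 1489–1501.

[22] Sakhanenko, A. I. (1985). Estimates in an invariance principle. *Trudy Inst. Mat.* **5** 27–44. Nauka, Novosibirsk.

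[23] Spencer, J. (1985). Six standard deviations suffice. *Trans. Amer. Math. Soc.* **289** 679–706.

[24] Yurinskii, V. V. (1977). On the error of the Gaussian approximation for convolutions. *Theory Probab. Appl.* **22** 236–247.

[25] Zaitsev, A. Yu. (1987). Estimates of the Lévy–Prokhorov distance in the multivariate central limit theorem for random variables with finite exponential moments. *Theory Probab. Appl.* **31** 203–220.

[26] Zhai, A. (2018). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. *Probab. Theory Related Fields* **170** 821–845.
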